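\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{fact}[subsection]{Fact}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Ff}{\mathbb{F}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\PF}{\mathsf{PF}}
\newcommand{\PFp}{\mathsf{PF}_+}
\newcommand{\e}{\epsilon}
\newcommand{\m}{\smallsetminus}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\title[Ax's theorem with an additive character: a short proof]{A short proof of Ax's theorem with an additive character}
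\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hrushovski extended Ax's description of large finite fields to fields with an additive character, in continuous logic. We give a simpler proof of all six parts of his theorem. The Weil bound on exponential sums is not used: the necessary cancellation follows from point counting and Parseval's identity. The model theory rests on one extension property, which says that a type in the language of rings places no constraint on the character other than additivity.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Ax \cite{ax} determined the first-order theory of large finite fields. Chatzidakis, van den Dries and Macintyre \cite{cdm} then counted the points of definable sets, and Kowalski \cite{kowalski} estimated exponential sums over them. In \cite{H}, Hrushovski made the additive character itself part of the structure, as a predicate with values in the unit circle $\T$, and showed that the whole picture survives.

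By the {\em limit theory} we mean the common theory, in continuous logic, of the characteristic zero ultraproducts of finite fields with a nontrivial additive character $\Psi$.

\begin{thm}[Hrushovski]\label{summary}\leavevmode
\begin{enumerate}
\item The limit theory is decidable. It is axiomatized by the explicit scheme $\PFp$ of \S\ref{axioms}.
\item $\PFp$ eliminates quantifiers down to algebraically bounded ones, namely sums of $\Psi$ over the roots of a monic polynomial.
\item In an ultraproduct $F$ as above, the pseudo-finite measure is definable. If $X\subset F^n$ is a nonempty definable set, then $\Psi(X)$ is a finite union of cosets of subtori of $\T^n$, and $\Psi$ carries the measure on $X$ to a rational convex combination of Haar measures on such cosets.
\item $\PFp$ is simple, and has $n$-amalgamation relative to the pure field for every $n$. In particular it has $n$-amalgamation over models.
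\item In a model $F$ of $\PFp$, every definable subset of $F^n$ is definable in the language of rings.
\item Two models of $\PFp$ are elementarily equivalent if and only if their fields of algebraic numbers, with the restrictions of $\Psi$, are isomorphic.
\end{enumerate}
\end{thm}

Our purpose is to simplify the proof. As in \cite{H}, the theory of pure pseudo-finite fields is taken as known; it rests on the Lang--Weil estimates and Chebotarev's theorem. We quote no estimate for character sums and no result about fields with a character. There are three main changes.

First, the Weil bound is dispensed with. The triple convolution of a definable subset of $F$ is almost periodic and takes finitely many values. Since $F$ is divisible, it is constant. This gives all the cancellation that the theorem requires (\S\ref{shortcut}).

Second, we begin by showing that the character can be prescribed freely on a realization of a ring type (Proposition~\ref{extension}). In \cite[Remark 3.10]{H} such a statement is deduced from quantifier elimination. Proved first, it needs only saturation and the axiom on curves. Because the entire ring type is preserved, there are no Galois groups to control, and the full substructures, the auxiliary model of ACFA and the field crossing argument of \cite{H} disappear. The same proposition gives amalgamation, the images of definable sets, and conservativity.

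Third, the reduction to sums over roots becomes an application of the linear independence of characters. This replaces the factorization argument of \cite[Lemma 3.8]{H}. It also shows that inversion is the only one of the auxiliary function symbols $\kappa_{P,Q}$ of \cite{H} that is needed.

Parts (1), (2), (4) and (6) are proved in \S\ref{main}, and parts (3) and (5) in \S\ref{sec4}.

\subsection{Continuous logic}\label{logic}
We use continuous logic \cite{bbhu} with discrete equality. Formulas are built from equations (with values $0,1$) and from $\Psi$, using polynomials over $\Qq(i)$, complex conjugation, suprema of real parts, and uniform limits. They correspond to the continuous functions on the compact space of types. A set is {\em definable} if its characteristic function is a formula with parameters.

A theory is {\em decidable} if, given a sentence written without limits and a rational $\e>0$, one can compute a finite set within Hausdorff distance $\e$ of the set of its values in models.

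We use two general theorems. The first is completeness \cite{byp}: for a recursively axiomatized theory, one can enumerate the inequalities $|S|<\e$ that hold in all models. The second is the Kim--Pillay criterion \cite[Theorem 4.2]{kp}: a complete theory is simple if it has an invariant independence relation satisfying symmetry, monotonicity, base monotonicity, transitivity, finite and local character, extension, and the independence theorem over models. For a setting that includes continuous logic, see \cite{by} and \cite[\S 5.8]{kamsma}.

\subsection{Pure pseudo-finite fields}
Let $\PF$ be the theory of fields of characteristic zero with exactly one extension of each degree, over which every absolutely irreducible affine curve has a point. The prefix {\em ring} (ring formula, ring type, ring-elementary) refers to ordinary first-order logic without $\Psi$. A subfield is {\em closed} if it is relatively algebraically closed, and $\cl(S)$ is the least closed subfield containing $S$. The field of {\em absolute numbers} is $\cl(\emptyset)$. We write $K^a$ for the algebraic closure of $K$.

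\begin{fact}[{\cite{ax}, \cite{kiefe}; see \cite[Chapter 20]{fj}}]\label{ax}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $F,F'\models\PF$ and let $A\subset F'$ be closed. A field embedding $A\to F$ is ring-elementary if and only if its image is closed.
\item Characteristic zero ultraproducts of finite fields are models of $\PF$. Every model is elementarily equivalent to an ultraproduct of fields $\Ff_p$.
\item The fields of absolute numbers of models of $\PF$ are exactly the fields $\Fix(\sigma)$, for $\sigma\in\Aut(\Qq^a)$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Main Theorem, p.~123, 4.9, 5.3]{cdm}}]\label{cdm}
Let $F\models\PF$.
\begin{enumerate}[label=(\alph*)]
\item Let a ring formula define a family of sets $X_y$. The condition $X_y\neq\emptyset$ is partitioned by finitely many ring formulas $\alpha_{d,\mu}(y)$, with $d\in\Nn$ and $\mu\in\Qq_{>0}$, such that in finite fields $\Ff_q$
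\[ \alpha_{d,\mu}(b)\ \Longrightarrow\ |X_b|=(\mu+O(q^{-1/2}))\,q^d, \]
uniformly in $b$. In $F$, the formula $\alpha_{d,\mu}(b)$ implies that the Zariski closure of $X_b$ has dimension $d$. We call $d$ the dimension of $X_b$.
\item Every ring-definable subset of $F^n$ is a finite union of sets $\pi(W(F))$, where $W\subset\Aa^{n+k}$ is an algebraic set over $F$ and the projection $\pi:W\to\Aa^n$ has finite fibres.
\item Model-theoretic algebraic closure in the field $F$ equals $\cl$.
\end{enumerate}
\end{fact}

One further result on pure fields, concerning amalgamation, is recalled as Fact~\ref{pfamalg}.

A {\em character} of a field will mean a homomorphism from its additive group to $\T$. Since $\T$ is divisible, a character of an additive subgroup extends to the field. Characters act on tuples coordinatewise, and $z^m=\prod z_i^{m_i}$ for $z\in\T^n$, $m\in\Zz^n$.

\subsection{Earlier work}
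The theorem, the axioms and the predicates $\Psi_{sym}$ are due to Hrushovski, whose proof is the only earlier one known to us. We keep the outline of his decision procedure and his identification of measures by their Fourier coefficients. Rescaling the character, as in Proposition~\ref{completions}, is his device for a two-sorted variant \cite[\S 3.22]{H}, and connectedness also underlies his proof of conservativity. Lemma~\ref{glue} is an explicit substitute for his internalization argument. Working relative to complete types of the underlying theory is familiar from the generic predicates of Chatzidakis and Pillay \cite{cp}.

The estimates of \S\ref{shortcut} are not new as statements. Kowalski \cite{kowalski} obtains power savings from Deligne's theorem, and Pillay and Stonestrom \cite{ps} obtain Fourier decay for definable sets from the theory of groups in simple theories. Our argument combines Bogolyubov's almost periods \cite{bog} with the finiteness in Fact~\ref{cdm}(a), in the manner of Tao's spectral proof of the algebraic regularity lemma \cite{tao}. Ludwig \cite{ludwig} has studied the further expansion by a multiplicative character; we have not consulted that preprint.

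\section{A short cut}\label{shortcut}

Let $(F,\Psi)$ be a characteristic zero ultraproduct of finite fields with nontrivial characters. It is $\aleph_1$-saturated. We write $\lim$ for the limit along the ultrafilter. Sums and cardinalities following this symbol are computed in the factors $\Ff_q$.

\begin{lem}\label{cancel}
If $D\subset F$ is ring-definable, then $\lim q^{-1}\sum_{x\in D}\Psi(x)=0$.
\end{lem}

\begin{proof}
In each factor put $\widehat D(a)=q^{-1}\sum_{x\in D}\Psi(-ax)$. By Parseval's identity, $\sum_a|\widehat D(a)|^2\le1$. Let
\[ r_q(t)=q^{-2}\,|\{(x,y)\in D^2: t-x-y\in D\}|=\sum_a\widehat D(a)^3\,\Psi(at). \]
By Fact~\ref{cdm}(a), the function $r=\lim r_q$ takes finitely many values on $F$. Choose $\e>0$ such that distinct values differ by more than $2\e$.

In each factor at most $\e^{-2}$ elements $a$ satisfy $|\widehat D(a)|\geq\e$. Choose $a_1,\dots,a_N\in F$ whose representatives include all of these. Suppose $h\in F$ satisfies $|\Psi(a_jh)-1|<\e$ for every $j$. Then, in almost all factors, $|\widehat D(a)|\,|\Psi(ah)-1|\le2\e$ for every $a$. Hence for all $t\in F$,
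\[ |r(t+h)-r(t)|\le 2\e\,\lim\sum_a|\widehat D(a)|^2\le2\e, \]
and so $h$ is a period of $r$.

Cover $\T^N$ by finitely many sets of diameter less than $\e$. If $(\Psi(a_jh))_j$ and $(\Psi(a_jh'))_j$ lie in the same set, then $h-h'$ is a period. Thus the group of periods has finite index in $F$. As $F$ is divisible, this group is $F$, and $r$ is constant. Choosing $t$ in each factor to maximize $|r_q(t)-r_q(0)|$, we see that this maximum has limit $0$. Therefore
\[ \lim\widehat D(-1)^3=\lim q^{-1}\sum_t\,(r_q(t)-r_q(0))\,\Psi(t)=0. \qedhere \]
\end{proof}

It follows that only the fibres of full dimension contribute to a character sum.

\begin{prop}\label{atoms}
Let $Y\subset F^n$ be ring-definable of dimension at most $d$, and let $g$ be a polynomial over $F$. For $c\in F$ put $w(c)=\lim q^{-d}|Y\cap g^{-1}(c)|$. Then $w$ has finite support, and
\[ \lim q^{-d}\sum_{x\in Y}\Psi(g(x))=\sum_{c\in F}w(c)\Psi(c). \]
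\end{prop}

\begin{proof}
By Fact~\ref{cdm}(a), $g(Y)$ splits into finitely many ring-definable sets $D$, over each of which the fibres have size $(\mu+O(q^{-1/2}))q^{e}$ for fixed $e,\mu$. A finite $D$ contributes $\sum_{c\in D}w(c)\Psi(c)$ to the left side. If $D$ is infinite, it has dimension $1$, so $e+1\le d$. Then $w$ vanishes on $D$, and by Lemma~\ref{cancel} the contribution of $D$ is
\[ \lim q^{e+1-d}\Bigl(\mu q^{-1}\sum_{c\in D}\Psi(c)+O(q^{-1/2})\Bigr)=0. \qedhere \]
\end{proof}

The {\em pseudo-finite measure} of a nonempty ring-definable set $X$ is given by $\int\phi\,d\mu_X=\lim|X|^{-1}\sum_{x\in X}\phi(x)$.

\begin{cor}\label{vanish}
Let $V$ be an absolutely irreducible affine variety over $F$, and let $X\subset V(F)$ be ring-definable and Zariski dense. If a polynomial $g$ over $F$ is not constant on $V$, then $\int\Psi(g(x))\,d\mu_X=0$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{atoms} with $d=\dim V$. All fibres of $g$ on $V$ have smaller dimension, so $w=0$.
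\end{proof}

\section{The theory $\PFp$ and its models}\label{main}

\subsection{The language}\label{language}
The basic language consists of the ring symbols and $\Psi$. The language $L^*$ has in addition the inverse $x^{-1}$, with $0^{-1}=0$, and the predicates
\[ \Psi^n_{sym}(c_1,\dots,c_n)=\sum_{t\in F,\ t^n+c_1t^{n-1}+\dots+c_n=0}\Psi(t), \]
where roots are counted with multiplicity. This is a sublanguage of the one in \cite[\S 3.2]{H}.

More generally, a {\em bounded sum} is a function $y\mapsto\sum_{t\in Z_y}\Psi(g(t))$, where $g$ is an integer polynomial and $Z_y$ is a family of finite sets of tuples, of bounded size, given by a ring formula. It is a formula of the basic language, since where $|Z_y|=k$ it is the common value of $\sum_{i\le k}\Psi(g(t_i))$ over all enumerations $t_1,\dots,t_k$ of $Z_y$.

Products and conjugates of bounded sums are bounded sums: use $Z_y\times Z'_y$ with $g(t)+g'(t')$, and $Z_y$ with $-g$. Every atomic $L^*$-formula is a linear combination of bounded sums. In particular $L^*$ is an expansion by definitions.

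\subsection{Axioms}\label{axioms}
A hyperplane has {\em height at most $\ell$} if it has an equation $m\cdot x=c$ with $c\in F$, $0\neq m\in\Zz^n$ and all $|m_i|\le\ell$. The theory $\PFp$ says the following.
\begin{enumerate}[label=(A\arabic*)]
\item $F$ is a field of characteristic zero with exactly one extension of each degree.
\item $\Psi$ is a character of $F$.
\item Suppose $h\in\Qq[z_1^{\pm1},\dots,z_n^{\pm1}]$ is real on $\T^n$, has constant term $0$, and has all exponents in $[-\ell,\ell]$. If an absolutely irreducible curve $C\subset\Aa^n$ over $F$ lies in no hyperplane of height at most $\ell$, then $C(F)\ne\emptyset$ and $\sup_{x\in C(F)}h(\Psi(x))\geq0$.
\end{enumerate}

\begin{lem}\label{axiomshold}
The ultraproducts of \S\ref{shortcut} are models of $\PFp$.
\end{lem}

\begin{proof}
They satisfy $\PF$, so only (A3) needs proof, and $C(F)$ is Zariski dense in $C$. For each monomial $z^m$ of $h$, the form $m\cdot x$ is not constant on $C$. By Corollary~\ref{vanish}, $h(\Psi(x))$ has integral $0$ over $C(F)$, so its supremum is nonnegative.
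\end{proof}

\begin{lem}\label{dense}
Let $F\models\PFp$, and let $C$ be an absolutely irreducible affine curve over $F$. Let $f=(f_1,\dots,f_n)$ be regular functions on $C$, defined over $F$ and $\Qq$-linearly independent modulo constants. Then $\Psi(f(C(F)))$ is dense in $\T^n$. In particular $F\models\PF$.
\end{lem}

\begin{proof}
Add coordinate functions to $f$, keeping independence, until every coordinate lies in the $\Qq$-span of $f$ modulo constants. Then $f$ is a closed embedding. So we may assume that $f$ is the inclusion of $C$ in $\Aa^n$, and that $C$ lies in no hyperplane of any finite height.

The function $g(z)=\prod_i(2+z_i+z_i^{-1})/4$ maps $\T^n$ to $[0,1]$, and equals $1$ only at the identity. The constant term of $g^N$ is its Haar integral. For $c\in F^n$, apply (A3) to $C-c$ and $g^N-\int g^N$. This gives
\[ \sup_{x\in C(F)}g(\Psi(x-c))\ \geq\ \Bigl(\int g^N\Bigr)^{1/N}. \]
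The right side tends to $1$ as $N\to\infty$, so $\Psi(c)$ lies in the closure of $\Psi(C(F))$.

It remains to see that $\Psi(F)$ is dense in $\T$. It is a divisible subgroup, and it is nontrivial by (A3) for $\Aa^1$ and $-z-z^{-1}$. So it is infinite, hence dense.
\end{proof}

\subsection{Extending embeddings}
Let $\chi$ be a character of a field $A$. A {\em closed embedding} of $(A,\chi)$ into $(F,\Psi)$ is a field embedding $j$ with closed image such that $\Psi\circ j=\chi$.

\begin{prop}\label{extension}
Let $A\subset B$ be closed subfields of a model of $\PF$, and let $\chi$ be any character of $B$. Let $F\models\PFp$ be $|B|^+$-saturated. Then every closed embedding of $(A,\chi|_A)$ into $F$ extends to a closed embedding of $(B,\chi)$.
\end{prop}

\begin{proof}
The union of a chain of closed subfields is closed. By Zorn's lemma we may therefore assume that $B$ has transcendence degree $1$ over $A$. Identify $A$ with its image. By Fact~\ref{ax}(a) this identification is ring-elementary, and our task is to realize in $F$ the ring type of $B$ over $A$, in variables $(x_u)_{u\in B}$, together with the conditions $\Psi(x_u)=\chi(u)$.

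By saturation it is enough to satisfy finitely many of these conditions, with arbitrarily small error. Since $B/A$ is torsion-free, the elements $u$ involved lie in a direct sum $A\oplus\Zz b_1\oplus\dots\oplus\Zz b_n\subset B$, with $n\geq1$. Put $b=(b_1,\dots,b_n)$, and substitute $a+m\cdot x$ for $x_u$ when $u=a+m\cdot b$. It now suffices to prove:
\begin{quote}
If a ring formula $\phi(x)$ over $A$ holds of $b$, then $\Psi(\phi(F))$ is dense in $\T^n$.
\end{quote}

Let $C$ be the locus of $b$ over $A$. Since $A$ is closed, $C$ is an absolutely irreducible curve, and its coordinates $x_1,\dots,x_n$ are $\Qq$-linearly independent modulo constants. We may assume that $\phi$ implies $x\in C$.

The set $\phi(F)$ is infinite by Fact~\ref{cdm}(c). So it contains an infinite set $\pi(W(F))$ as in Fact~\ref{cdm}(b). The Zariski closure of $W(F)$ maps to $C$ with finite fibres, and thus has dimension $1$. Let $C'$ be a one-dimensional geometric component of this closure. Its $F$-points are dense, so it is defined over $F$. It dominates $C$, so $x_1,\dots,x_n$ remain independent modulo constants on $C'$. As $\pi(C'(F))\subset\phi(F)$, Lemma~\ref{dense} finishes the proof.
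\end{proof}

\begin{cor}\label{elementary}
A character-preserving isomorphism between closed subfields of two models of $\PFp$ is elementary.
\end{cor}

\begin{proof}
Pass to sufficiently saturated elementary extensions. By Proposition~\ref{extension}, such isomorphisms between small closed subfields form a back-and-forth system.
\end{proof}

\subsection{Elimination of quantifiers}
To use Corollary~\ref{elementary}, we recover $(\cl(a),\Psi)$ from the atomic $L^*$-formulas at $a$.

\begin{lem}\label{recover}
Let $F,F'\models\PFp$. Suppose every atomic $L^*$-formula has the same value at the tuple $a$ in $F$ as at the tuple $a'$ in $F'$. Then $a\mapsto a'$ extends to a character-preserving isomorphism $\cl(a)\to\cl(a')$.
\end{lem}

\begin{proof}
Identify $\Qq(a)$ and $\Qq(a')$ with one field $K$. Its elements are values of $L^*$-terms, so the predicates $\Psi^n_{sym}$ of the two models agree on $K$. For a finite extension $E$ of $K$ and $x\in E$, put
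\[ \delta(x)=\sum_{j\in\Hom_K(E,F)}\Psi(jx)\ -\sum_{j\in\Hom_K(E,F')}\Psi'(jx), \]
the sums being over field embeddings. If $E=K(x)$, these are the two values of $\Psi_{sym}$ at the minimal polynomial of $x$, so $\delta(x)=0$.

Now let $x$ be arbitrary, and write $E=K(\theta)$. Two distinct $K$-embeddings $E\to K^a$ agree at $x+k\theta$ for at most one integer $k$. So for all large $k$, this element generates $E$, and $\delta(x+k\theta)=0$. But $k\mapsto\delta(x+k\theta)$ is a linear combination of geometric progressions with nonzero ratios, and thus satisfies a linear recurrence that can be run backwards. Hence $\delta(x)=0$.

By the linear independence of the characters of $(E,+)$, each $\Psi\circ j$ equals some $\Psi'\circ j'$. Thus every finite subextension of $\cl(a)/K$ has a character-preserving $K$-embedding into $\cl(a')$. It has only finitely many, so an inverse limit gives such an embedding of $\cl(a)$. By symmetry there is one in the other direction. A $K$-endomorphism of an algebraic extension of $K$ is onto, so both are isomorphisms.
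\end{proof}

\begin{prop}\label{qe}
Modulo $\PFp$, every formula is a uniform limit of polynomials over $\Qq(i)$ in atomic $L^*$-formulas and their conjugates.
\end{prop}

\begin{proof}
By Lemma~\ref{recover} and Corollary~\ref{elementary}, the atomic formulas separate the points of the type space. Apply the Stone--Weierstrass theorem.
\end{proof}

This proves Theorem~\ref{summary}(2).

\subsection{Completions}
Theorem~\ref{summary}(6) is Corollary~\ref{elementary} together with Lemma~\ref{recover} for the empty tuple. We next find the pairs that occur.

\begin{prop}\label{completions}
Let $\sigma\in\Aut(\Qq^a)$, and let $\chi$ be any character of $A=\Fix(\sigma)$. Some ultraproduct of fields $\Ff_p$ with nontrivial characters has absolute numbers $(A,\chi)$. Consequently $\PFp$ axiomatizes the limit theory.
\end{prop}

\begin{proof}
By Fact~\ref{ax}, some ultraproduct $F$ of fields $\Ff_p$ has absolute numbers $A$. Give the factors any nontrivial characters, with limit $\Psi$. If $e_1,\dots,e_k$ is a basis of a finitely generated subgroup of $A$, Lemma~\ref{dense} applies to the functions $e_1x,\dots,e_kx$ on the curve $xy=1$. So some $c\neq0$ makes each $\Psi(ce_i)$ as close as we wish to $\chi(e_i)$. By saturation there is $c\neq0$ with $\Psi(ca)=\chi(a)$ for all $a\in A$. The character $x\mapsto\Psi(cx)$ is again a limit of nontrivial characters of the factors, which proves the first assertion.

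By Theorem~\ref{summary}(6) and Fact~\ref{ax}(c), every model of $\PFp$ is therefore a model of the limit theory. Lemma~\ref{axiomshold} gives the converse.
\end{proof}

\subsection{Decidability}
By elimination theory, the hypothesis on $C$ in (A3) is an effectively computable ring condition on the coefficients of its equations. So $\PFp$ is recursively axiomatized. Given a sentence $S$ and $\e>0$, search for a polynomial $S'$ as in Proposition~\ref{qe} and a proof that $|S-S'|<\e$. The search terminates, by that proposition and completeness.

Closed terms denote rational numbers, so $S'$ involves only sums over the roots of finitely many polynomials over $\Qq$. Let $L$ be their splitting field. For each $\sigma\in\Aut(L)$, compute a basis $e=(e_1,\dots,e_{k(\sigma)})$ of the additive group generated by the roots that $\sigma$ fixes. In a model with $F\cap L=\Fix(\sigma)$, we have $S'=R_\sigma(\Psi(e))$ for an explicit Laurent polynomial $R_\sigma$.

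Every model is of this kind for some $\sigma$. By Proposition~\ref{completions}, every $\sigma$ occurs, with every value of $\Psi(e)$. So the set of values of $S'$ is exactly $\bigcup_\sigma R_\sigma(\T^{k(\sigma)})$, which can be approximated by evaluating on a fine grid. This completes the proof of Theorem~\ref{summary}(1).

\subsection{Amalgamation and simplicity}
Let $[n]=\{1,\dots,n\}$, with $n\geq2$. Closed subfields $(A_s)_{s\subset[n]}$ form an {\em independent system} if the fields $A_i=A_{\{i\}}$ contain $A_\emptyset$ and are algebraically independent over it, and $A_s=\cl(\bigcup_{i\in s}A_i)$ for $s\neq\emptyset$.

Work in a large saturated model. An {\em $n$-amalgamation problem} over $A_\emptyset$ consists of small closed subfields $A_s$, for $s\subsetneq[n]$, and commuting elementary maps $A_s\to A_t$, for $s\subset t$, such that the images in each $A_t$ form an independent system. A {\em solution} extends this diagram to $s=[n]$, with the same properties. The same definitions apply to the pure field, with ring-elementary maps.

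\begin{fact}[{\cite[Theorem 2.1]{pac}; see also \cite{cp}, \cite{schilling}}]\label{pfamalg}
In $\PF$, every $2$-amalgamation problem has a solution. For every $n$, so does every $n$-amalgamation problem over an elementary subfield.
\end{fact}

The next lemma is the principle called $n$-amalgamation over $\PF$ in \cite{H}.

\begin{lem}\label{glue}
Let $(A_s)$ be an independent system. Characters $\chi_s$ of the fields $A_s$, $s\subsetneq[n]$, that are compatible under restriction have a common extension to $A_{[n]}$.
\end{lem}

\begin{proof}
Write $A^i$ and $\chi^i$ for the field and character indexed by $[n]\m\{i\}$. We first construct an additive retraction $\pi_i:A_{[n]}\to A^i$ that maps each $A_s$ into $A_{s\m\{i\}}$.

Let $X$ be a transcendence basis of $A_i$ over $A_\emptyset$. It is also one of $A_{[n]}$ over $A^i$. The normalized trace $\tau:A_{[n]}\to A^i(X)$, which sends an element to the average of its conjugates, is an additive retraction. If $x\in A_s$, then $x$ and its conjugates are algebraic over $A_{s\m\{i\}}(X)$. This field is closed in $A^i(X)$, because $A_{s\m\{i\}}$ is closed in $A^i$. So it contains $\tau(x)$. Now order the group of Laurent monomials in $X$, and expand rational functions as formal series in these monomials. Taking the constant coefficient is an additive retraction $A^i(X)\to A^i$, and it maps $E(X)$ to $E$ for every subfield $E$ of $A^i$. Let $\pi_i$ be its composite with $\tau$.

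Start with the trivial character $\chi$ of $A_{[n]}$. For $i=1,\dots,n$ in turn, replace $\chi$ by
\[ x\mapsto\chi(x-\pi_ix)\,\chi^i(\pi_ix). \]
Step $i$ makes $\chi$ equal to $\chi^i$ on $A^i$. It does not change $\chi$ on $A^j$ for $j<i$, since $\pi_i$ maps $A^j$ into $A_{[n]\m\{i,j\}}$, where $\chi=\chi^j=\chi^i$ already. So the final character extends every $\chi^i$.
\end{proof}

\begin{prop}\label{amalgamation}
An $n$-amalgamation problem for $\PFp$, over any base, has a solution as soon as the underlying problem for the pure field has one. In particular every problem over a model has a solution, and $\PFp$ is simple.
\end{prop}

\begin{proof}
Let the maps $f_s:A_s\to B$ solve the problem for the pure field. By Lemma~\ref{glue}, the characters $\Psi\circ f_s^{-1}$ extend to a character $\chi$ of $B$. By Proposition~\ref{extension}, $f_\emptyset^{-1}$ extends to a closed embedding $j$ of $(B,\chi)$. The maps $j\circ f_s$ are elementary by Corollary~\ref{elementary}, and they solve the problem.

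Now use Fact~\ref{pfamalg}. For algebraic independence, the case $n=2$ gives extension, and the case $n=3$ gives the independence theorem over models. The other Kim--Pillay conditions hold for algebraic independence in any field.
\end{proof}

This proves Theorem~\ref{summary}(4).

\begin{rem}
The hypothesis on the pure field cannot be omitted. Let $\sigma$ be an automorphism of $\Qq(t)^a$ over $\Qq^a(t)$ that moves $t^{1/3}$. Two independent copies of $\Fix(\sigma)$, in variables $t$ and $u$, can be amalgamated over $\Qq^a$ as the fixed field of an extension of $(\sigma,\sigma)$ to $\Qq(t,u)^a$, or of an extension of $(\sigma,\sigma^{-1})$. The element $t/u$ is a cube in the first amalgam and not in the second. Two amalgams of the first kind and one of the second, with trivial characters, form a $3$-amalgamation problem without a solution.
\end{rem}

\section{Definable integration, and definable sets}\label{sec4}

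In the first two propositions, $F$ is an ultraproduct as in \S\ref{shortcut}. They concern ring-definable sets; the third shows that there are no other definable sets.

\begin{prop}\label{measure}
Let $\phi(x,y)$ be a formula, and let a ring formula define a family of sets $X_y$. Then $y\mapsto\int\phi(x,y)\,d\mu_{X_y}(x)$, defined where $X_y\ne\emptyset$, is given by a formula that does not depend on $F$.
\end{prop}

\begin{proof}
Integration is linear and does not increase the uniform norm. By Proposition~\ref{qe} and \S\ref{language}, we may therefore assume that $\phi$ is a bounded sum $\sum_{t\in Z_{x,y}}\Psi(g(t))$. After a ring-definable partition of the parameters, we may also assume that the pair $(d,\mu)$ attached to $X_y$ in Fact~\ref{cdm}(a) is constant.

The set $Y_y=\{(x,t):x\in X_y,\ t\in Z_{x,y}\}$ has $O(q^d)$ points, uniformly in $y$. By Proposition~\ref{atoms} the integral equals $\mu^{-1}\sum_cw_y(c)\Psi(c)$, where
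\[ w_y(c)=\lim q^{-d}\,|\{(x,t)\in Y_y:g(t)=c\}|. \]
By Fact~\ref{cdm}(a), $w_y(c)$ takes finitely many values, each on a set of pairs $(y,c)$ given by a ring formula. Since $\sum_cw_y(c)$ is bounded, the support of $w_y$ has bounded size. So the integral is a linear combination of bounded sums.
\end{proof}

\begin{prop}\label{images}
Let $X\subset F^n$ be nonempty and ring-definable. Then $\Psi(X)$ is a finite union of cosets of subtori. The measure $\Psi_*\mu_X$ is a rational convex combination of the Haar measures of finitely many such cosets contained in $\Psi(X)$.
\end{prop}

\begin{proof}
For an absolutely irreducible variety $V\subset\Aa^n$ over $F$, let $\Lambda_V$ be the group of $m\in\Zz^n$ such that $m\cdot x$ has a constant value $c_m$ on $V$. Put
\[ T_V=\{z\in\T^n: z^m=\Psi(c_m)\text{ for all }m\in\Lambda_V\}. \]
As $\Zz^n/\Lambda_V$ is torsion-free, $T_V$ is a coset of a subtorus. It contains $\Psi(V(F))$.

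Let $X$ be defined over a countable closed subfield $A$. Let $b\in X$, and let $V$ be its locus over $A$, so that $\Lambda_V=\{m:m\cdot b\in A\}$. For $z\in T_V$, the rule $a+m\cdot b\mapsto\Psi(a)z^m$ is a well-defined character of $A+\sum_i\Zz b_i$. Extend it to $\cl(Ab)$. Proposition~\ref{extension} gives a ring-elementary map $j$ over $A$ with $\Psi(jb)=z$. Since $jb\in X$, we obtain $T_V\subset\Psi(X)$. By saturation, finitely many of these loci $V$ cover $X$. Then $\Psi(X)$ is the union of the corresponding $T_V$.

For the measure, let $V$ range instead over the top-dimensional components of the Zariski closure of $X$. Up to sets of smaller dimension, $X$ is the disjoint union of the sets $X\cap V$. By Fact~\ref{cdm}(a), $\mu_X$ is a convex combination of the $\mu_{X\cap V}$, with positive rational weights. By Corollary~\ref{vanish}, the integral of $z^m$ against $\Psi_*\mu_{X\cap V}$ is $\Psi(c_m)$ for $m\in\Lambda_V$, and $0$ otherwise. These are the Fourier coefficients of Haar measure on $T_V$, so the two measures agree. Their support $T_V$ lies in the closed set $\Psi(X)$.
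\end{proof}

\begin{prop}\label{conservative}
Let $F\models\PFp$. A subset of $F^n$ that is definable over a closed subfield $A$ is ring-definable over $A$.
\end{prop}

\begin{proof}
Let the formula $\phi(x)$ over $A$ be its characteristic function. It is $\{0,1\}$-valued in elementary extensions too, so we may assume that $F$ is $|A|^+$-saturated. By compactness it suffices to show that $\phi(b)=\phi(b')$ whenever $b$ and $b'$ have the same ring type over $A$.

Let $B=\cl(Ab)$, and let $\Xi$ be the space of characters of $B$ extending $\Psi|_A$, with the topology of pointwise convergence. It is a coset of the Pontryagin dual of the torsion-free group $B/A$, so it is connected. For each $\chi\in\Xi$, Proposition~\ref{extension} gives a closed embedding $j_\chi$ of $(B,\chi)$ over $A$. An atomic $L^*$-formula over $A$, evaluated at $j_\chi b$, is either independent of $\chi$ or the sum of $\chi$ over the roots in $B$ of a fixed polynomial. By Proposition~\ref{qe}, $\phi(j_\chi b)$ is therefore a continuous function of $\chi$, independent of the choice of $j_\chi$. Being $\{0,1\}$-valued, it is constant.

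Finally, $b\mapsto b'$ extends to a ring-elementary map $j:B\to F$ over $A$. This is a possible $j_\chi$ for $\chi=\Psi\circ j$, while the inclusion is one for $\chi=\Psi|_B$. Hence $\phi(b')=\phi(b)$.
\end{proof}

These three propositions give parts (3) and (5), and complete the proof of Theorem~\ref{summary}.

\begin{thebibliography}{99}

\bibitem{ax} J. Ax, \emph{The elementary theory of finite fields}, Ann. of Math. \textbf{88} (1968), 239--271.

\bibitem{by} I. Ben Yaacov, \emph{Simplicity in compact abstract theories}, J. Math. Log. \textbf{3} (2003), 163--191.

\bibitem{bbhu} I. Ben Yaacov, A. Berenstein, C. W. Henson and A. Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, vol.~2, London Math. Soc. Lecture Note Ser. \textbf{350}, 2008, 315--427.

\bibitem{byp} I. Ben Yaacov and A. P. Pedersen, \emph{A proof of completeness for continuous first-order logic}, J. Symbolic Logic \textbf{75} (2010), 168--190.

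\bibitem{bog} N. Bogolyubov, \emph{Sur quelques propri\'et\'es arithm\'etiques des presque-p\'eriodes}, Ann. Chaire Phys. Math. Kiev \textbf{4} (1939), 185--205.

\bibitem{cdm} Z. Chatzidakis, L. van den Dries and A. Macintyre, \emph{Definable sets over finite fields}, J. Reine Angew. Math. \textbf{427} (1992), 107--135.

\bibitem{cp} Z. Chatzidakis and A. Pillay, \emph{Generic structures and simple theories}, Ann. Pure Appl. Logic \textbf{95} (1998), 71--92.

\bibitem{fj} M. Fried and M. Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{pac} E. Hrushovski, \emph{Pseudo-finite fields and related structures}, in: Model theory and applications, Quad. Mat. \textbf{11}, 2002, 151--212.

\bibitem{H} E. Hrushovski, \emph{Ax's theorem with an additive character}, EMS Surv. Math. Sci. \textbf{8} (2021), 179--216. Numbering as in arXiv:1911.01096.

\bibitem{kamsma} M. Kamsma, \emph{Positive logic: an introduction for model theorists}, arXiv:2511.10167.

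\bibitem{kiefe} C. Kiefe, \emph{Sets definable over finite fields: their zeta-functions}, Trans. Amer. Math. Soc. \textbf{223} (1976), 45--59.

\bibitem{kp} B. Kim and A. Pillay, \emph{Simple theories}, Ann. Pure Appl. Logic \textbf{88} (1997), 149--164.

\bibitem{kowalski} E. Kowalski, \emph{Exponential sums over definable subsets of finite fields}, Israel J. Math. \textbf{160} (2007), 219--251.

\bibitem{ludwig} S. M. Ludwig, \emph{Pseudofinite fields with additive and multiplicative character}, preprint.

\bibitem{ps} A. Pillay and A. Stonestrom, \emph{An arithmetic algebraic regularity lemma}, arXiv:2412.11206.

\bibitem{schilling} B. Schilling, \emph{Transfer of generalized amalgamation in simple theories}, arXiv:2603.01871.

\bibitem{tao} T. Tao, \emph{A spectral theory proof of the algebraic regularity lemma}, blog post, What's new, 2013.

\end{thebibliography}

\end{document}
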